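\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PIexp}{PIexp}

\begin{document}

\title[A short proof of Amitsur's conjecture]{A short proof of Amitsur's
conjecture for $H$-module Lie algebras with an invariant radical}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a Hopf algebra $H$ act on a finite dimensional non-nilpotent Lie algebra $L$
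in characteristic~$0$. A.\,S.~Gordienko showed that, if $L$ is $H$-nice, then
the codimensions of its polynomial $H$-identities grow as the powers of an
integer, up to polynomial factors. We give a short proof of this theorem which
needs only the $H$-invariance of the solvable radical. The upper bound is a
direct count of multilinear maps, and the lower bound is a comparison with
products of traces. The proof uses no Levi decomposition, central polynomials,
or Young diagrams. It also applies to arbitrary groups of automorphisms,
Lie algebras of derivations, and group gradings.
\end{abstract}

\maketitle

\section{Introduction}

Amitsur's conjecture predicts that the codimensions of polynomial identities of
an algebra have an integer rate of exponential growth. For associative algebras
this is a theorem of A.~Giambruno and M.\,V.~Zaicev~\cite{GZ98, GZbook}, and for
finite dimensional Lie algebras it is a theorem of M.\,V.~Zaicev~\cite{Zaicev}.
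A.\,S.~Gordienko extended the latter to representations~\cite{GorRep} and then
to the class of $H$-module Lie algebras that he called
$H$-nice~\cite[Theorem~9]{GorMain}. In~\cite{GorFormula} he weakened the
hypotheses in the special case where the solvable radical is nilpotent.
G.~Janssens~\cite{Janssens} studied generalized actions, for which the exponent
can be irrational. A later account of the Hopf case
is~\cite[Chapter~11]{GorThesis}.

The only earlier proof we know for all $H$-nice algebras is that
of~\cite{GorMain}. It starts from $H$-invariant Levi, Wedderburn--Mal'cev, and
Jordan decompositions. Its upper bound requires an inductive rewriting of
alternating commutators and a polynomial bound on the multiplicities in the
cocharacter. Its lower bound builds multialternating polynomials from Regev's
central polynomial, glues them together, and ends with the hook formula.

The proof below needs none of these steps. Apart from the theorems of
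Wedderburn and Maschke, it rests on two classical facts about finite dimensional
Lie algebras and modules over an algebraically closed field of
characteristic~$0$ (see~\cite[Chapters II and III]{Jacobson}): the solvable
radical acts by scalars on each irreducible module (Lie's theorem), and the trace
form of a faithful module over a semisimple algebra is nondegenerate (Cartan's
criterion).

\subsection{$H$-codimensions}

Let $H$ be a Hopf algebra over a field $F$ of characteristic~$0$, with
comultiplication $h\mapsto h_{(1)}\otimes h_{(2)}$ and antipode $S$.
Throughout, $L$ is a finite dimensional \textit{$H$-module Lie algebra}, that is,
a Lie algebra and a left $H$-module with
\begin{equation}\label{EqModule}
h[x,y]=[h_{(1)}x,h_{(2)}y]\qquad (h\in H,\ x,y\in L).
\end{equation}
We write $R$ for its solvable radical and put $\ell:=\dim L$.

Let $W_n\subseteq\Hom_F(L^{\otimes n},L)$ be the span of the left-normed
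commutators
$$(x_1,\ldots,x_n)\mapsto[h_1x_{\sigma(1)},\ldots,h_nx_{\sigma(n)}],
\qquad h_j\in H,\ \sigma\in S_n.$$
By~\eqref{EqModule} and the Jacobi identity, $W_n$ contains every multilinear
expression formed from $x_1,\ldots,x_n$ by brackets and the action of $H$. It is
the space of multilinear Lie $H$-polynomials modulo the $H$-identities of $L$,
so the $n$th \textit{$H$-codimension} of $L$ is $c_n^H(L):=\dim W_n$.

\begin{theorem}\label{TheoremMain}
Suppose that $L$ is not nilpotent and that $R$ is $H$-invariant. Then, for some
$d\in\mathbb N$, $C_1,C_2>0$, and $r_1,r_2\in\mathbb R$,
$$C_1n^{r_1}d^n\leqslant c_n^H(L)\leqslant C_2n^{r_2}d^n
\quad\text{for all }n\in\mathbb N.$$
\end{theorem}

In particular, the \textit{Hopf PI-exponent}
$\PIexp^H(L):=\lim_{n\to\infty}\sqrt[n]{c_n^H(L)}$ exists and equals $d$.

Passing to the algebraic closure $\bar F$ replaces $W_n$ by $W_n\otimes\bar F$
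and $R$ by $R\otimes\bar F$. We therefore assume, until
Section~\ref{SectionAppl}, that $F$ is algebraically closed.

\subsection{$H$-nice algebras}\label{SubsectionNice}

According to~\cite[Subsection~1.7]{GorMain}, $L$ is \textit{$H$-nice} if it is
semisimple or has the following four properties:
\begin{enumerate}
\item $R$ and the nilpotent radical are $H$-invariant;
\item $L$ has an $H$-invariant Levi subalgebra $B$;
\item for each $H$-submodule $V\subseteq L$, the $H$-invariant associative
subalgebras of $\End_F(V)$ have $H$-invariant Wedderburn--Mal'cev decompositions;
\item if an $H$-invariant Lie subalgebra $L_0\subseteq\mathfrak{gl}(L)$ is an
$H$-module algebra and acts completely reducibly on $L$, then the joint action of
$H$ and $L_0$ is completely reducible.
\end{enumerate}
In either case $R$ is $H$-invariant, so we recover the main theorem
of~\cite{GorMain}.

\begin{corollary}[{\cite[Theorem~9]{GorMain}}]
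The bounds of Theorem~\ref{TheoremMain} hold for every non-nilpotent $H$-nice Lie
algebra.
\end{corollary}

\subsection{Formula for the exponent}\label{SubsectionFormula}

Let $A\subseteq\End_F(L)$ be the unital associative algebra generated by $\ad L$
and the operators from $H$. We use the same letter for $h\in H$ and its image in
$A$. From~\eqref{EqModule} and the antipode axiom we get
\begin{equation}\label{EqMove}
h(\ad x)=\ad(h_{(1)}x)\,h_{(2)},\qquad
\ad(hx)=h_{(1)}(\ad x)(Sh_{(2)}).
\end{equation}
Each $A$-module $M$ is an $L$-module by means of $\ad$, and $\Ann M$ will always
mean its annihilator \emph{in $L$}.

Fix an ordinary Wedderburn--Mal'cev decomposition
\begin{equation}\label{EqWedderburn}
A=A_1\oplus\ldots\oplus A_q\oplus J,\qquad A_i\cong\End_F(M_i),\qquad J^p=0.
\end{equation}
Here $J$ is the Jacobson radical, $M_1,\ldots,M_q$ are the irreducible
$A$-modules, and $A_iA_j=0$ for $i\ne j$. Call a sequence $(i_1,\ldots,i_r)$,
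$r\geqslant1$, \textit{admissible} if $A_{i_1}AA_{i_2}A\cdots AA_{i_r}\ne0$.
Repetitions are allowed. We prove Theorem~\ref{TheoremMain} with
\begin{equation}\label{EqFormula}
d:=\max_{(i_1,\ldots,i_r)\text{ admissible}}\
\dim\frac{L}{\Ann M_{i_1}\cap\ldots\cap\Ann M_{i_r}}.
\end{equation}
Sequences of length one are admissible, so $d=0$ would give $\ad L\subseteq J$.
Thus $d\geqslant1$ when $L$ is not nilpotent, which we assume from now on.

\begin{example}
If $L$ is semisimple and $H$-simple, then $L$ is an irreducible $A$-module.
Hence $q=1$, $M_1=L$, and $d=\dim L$.
\end{example}

\subsection{Plan of the proof}

In Section~\ref{SectionTraces} we show that products of traces span a space of
dimension at least $d^n$, up to a polynomial factor. Section~\ref{SectionUpper}
contains the upper bound. In Section~\ref{SectionLower} we show that each product
of traces, multiplied by one fixed nonzero vector, is an $H$-polynomial in which a
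bounded number of extra variables have been given fixed values. This completes the
proof of Theorem~\ref{TheoremMain}. The last two sections are supplements:
Section~\ref{SectionCompare} derives the original formula for the exponent
from~\eqref{EqFormula}, and Section~\ref{SectionAppl} lists applications.

Several ideas are taken from earlier work. Formula~\eqref{EqFormula} and the count
in Section~\ref{SectionUpper} are modelled on the associative
case~\cite{GZ98, GZbook}; nonzero chains in an associative envelope also appear
in~\cite{GorRep}. The algebra $A$, and the device of inserting as many factors
from $J$ as possible, are used in~\cite[Section~6]{GorMain}. The absorption of
traces by alternating expressions is Razmyslov's trick~\cite{Razmyslov}, which is
combined with nondegenerate trace forms in~\cite{GSZ, GorMain}. Regev compared
codimensions with trace codimensions for matrix algebras~\cite{RegevTrace}, and
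found the exact asymptotics of the number $\dim E$ that we estimate in
Lemma~\ref{LemmaCount} (see~\cite{RegevStrip}).

The simplification has two sources. First, both bounds are read off the single
decomposition~\eqref{EqWedderburn}. Second, we apply Razmyslov's trick to bases
of $L$-modules rather than to bases of reductive Lie algebras, and we count the
resulting scalar functions directly. No alternating sets of $d$ variables have to
be constructed.

\section{Products of traces}\label{SectionTraces}

\begin{lemma}\label{LemmaAnn}
If $M$ is an $A$-module and $I$ is an $H$-invariant ideal of $L$, then $IM$ is an
$A$-submodule and $\Ann M$ is an $H$-invariant ideal.
\end{lemma}
\begin{proof}
Both are $L$-invariant, as for any Lie module. Their $H$-invariance follows from
the first and the second formula in~\eqref{EqMove}, respectively.
\end{proof}

Let $M=M_{i_1}\oplus\ldots\oplus M_{i_r}$ for any indices $i_k$, and put
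$$K:=\Ann M,\qquad\delta:=\dim L/K.$$
The letter $U$ will range over the composition factors of $M$ \emph{as an
$L$-module}, and $\tr_U$ is the trace on $U$. A \textit{trace monomial} of $M$ is
a function $L^n\to F$ that is a product of factors
$$\tr_U\bigl(\ad(hx_a)\bigr),\ h\in H,\qquad\text{and}\qquad
\tr_U\bigl((\ad x_a)(\ad x_b)\bigr)$$
in which each of $x_1,\ldots,x_n$ occurs exactly once. Both $U$ and $h$ may vary
from factor to factor, and the empty product is $1$. Let $\mathcal T_n$ be the
span of the trace monomials of degree $n$.

The next lemma is the only place where the invariance of $R$ is used.

\begin{lemma}\label{LemmaForm}
Some $\beta\in\mathcal T_2$ induces a nondegenerate bilinear form on $L/K$.
\end{lemma}
\begin{proof}
Let $\lambda_1,\ldots,\lambda_s$ be a basis of $\mathcal T_1$. The common kernel
of these forms is
$$P=\{x\in L\mid\tr_U(\ad(hx))=0\text{ for all }U\text{ and }h\}.$$
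It is $H$-invariant and contains the $H$-invariant ideals $K$ and $[L,L]$. In
particular, it is an ideal.

An element of $P\cap R$ acts on each $U$ by a scalar of trace zero, hence by zero.
So $(P\cap R)M_{i_k}\ne M_{i_k}$, and Lemma~\ref{LemmaAnn} forces
$(P\cap R)M_{i_k}=0$ for all $k$. Thus $P\cap R\subseteq K$. It follows that $P/K$
is a quotient of an ideal of $L/R$, so it is semisimple or zero. It acts
faithfully on $M$. By Cartan's criterion, the form
$$\varkappa(x,y):=\tr_M\bigl((\ad x)(\ad y)\bigr)
=\sum_U\tr_U\bigl((\ad x)(\ad y)\bigr)$$
is nondegenerate on $P/K$.

For $z\in F$ put $\beta(x,y):=\varkappa(x,y)+z\sum_j\lambda_j(x)\lambda_j(y)$.
Extend a basis of $P/K$ to a basis of $L/K$ by vectors dual to
$\lambda_1,\ldots,\lambda_s$. The Gram determinant of $\beta$ is a polynomial
in $z$, and the coefficient of $z^s$ is the Gram determinant of $\varkappa$ on
$P/K$. This polynomial is nonzero, so a suitable $z$ exists.
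\end{proof}

\begin{lemma}\label{LemmaCount}
$\dim\mathcal T_{2k}\geqslant(k+1)^{-\delta^2}\delta^{2k}$ for all
$k\in\mathbb N$.
\end{lemma}
\begin{proof}
Put $V:=L/K$, and let $E\subseteq\End_F(V^{\otimes k})$ be the span of the
permutations of the tensor factors. The form $\beta^{\otimes k}$ identifies
operators on $V^{\otimes k}$ with bilinear forms on this space. The permutations
become the functions $\prod_j\beta(x_{\sigma(j)},x_{k+j})$, which lie in
$\mathcal T_{2k}$. Hence $\dim\mathcal T_{2k}\geqslant\dim E$.

Let $n_j$ and $m_j$ be the dimensions and multiplicities of the distinct
irreducible $S_k$-modules occurring in $V^{\otimes k}$. Then
$\sum_jn_j^2=\dim E$. The number $\sum_jm_j^2=\dim\End_{S_k}(V^{\otimes k})$ is
the dimension of the space of symmetric tensors in $\End_F(V)^{\otimes k}$, which
is at most $(k+1)^{\delta^2}$. By the Cauchy--Schwarz inequality,
\[
\delta^{2k}=\Bigl(\sum_jm_jn_j\Bigr)^2\leqslant(k+1)^{\delta^2}\dim E.\qedhere
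\]
\end{proof}

\section{Upper bound}\label{SectionUpper}

\begin{lemma}\label{LemmaUpper}
$c_n^H(L)\leqslant2^q\binom np\ell^{p+1}d^{\,n-p}$ for all $n>p$.
\end{lemma}
\begin{proof}
Using~\eqref{EqWedderburn}, write $\ad x=\pi_0(x)+\pi_1(x)+\ldots+\pi_q(x)$ with
$\pi_0(x)\in J$ and $\pi_i(x)\in A_i$. Then $\ker\pi_i=\Ann M_i$ for
$i\geqslant1$. By the second formula in~\eqref{EqMove}, $W_n$ lies in the span of
the maps
$$a_1\pi_{j_1}(x_{\sigma(1)})\,a_2\pi_{j_2}(x_{\sigma(2)})\cdots
a_{n-1}\pi_{j_{n-1}}(x_{\sigma(n-1)})\,a_nx_{\sigma(n)},
\qquad a_k\in A,\ \sigma\in S_n.$$
If such a map is nonzero, then at most $p-1$ of the indices $j_k$ are zero, and the
others form an admissible sequence. So the ideal
$K=\bigcap_{j_k\ne0}\Ann M_{j_k}$ has codimension at most $d$, and outside some
set of $p$ variables the map depends on its arguments only modulo $K$. There are
at most $2^q\binom np$ choices for $K$ and this set. For each choice, the
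multilinear maps $L^n\to L$ with this property form a space of dimension at most
$\ell^{p+1}d^{\,n-p}$.
\end{proof}

\section{Lower bound}\label{SectionLower}

We first note that a bounded number of constants costs only a polynomial factor.
Let $W_{n,m}$ be the span of the maps
$$(x_1,\ldots,x_n)\mapsto f(x_1,\ldots,x_n,v_1,\ldots,v_j),\qquad
0\leqslant j\leqslant m,\ f\in W_{n+j},\ v_1,\ldots,v_j\in L.$$

\begin{lemma}\label{LemmaConstants}
We have $c_{n+1}^H(L)\leqslant(n+1)\ell^2c_n^H(L)$. For each $m$ there is $C>0$
such that $\dim W_{n,m}\leqslant Cn^mc_n^H(L)$ for all $n\in\mathbb N$.
\end{lemma}
\begin{proof}
The space $W_{n+1}$ is spanned by the maps $[f,hx_j]$, where $f\in W_n$ is
evaluated at the variables other than $x_j$. There are $n+1$ choices of $j$, and
the operators $h$ span a space of dimension at most $\ell^2$. This gives the first
claim. The second follows from it, because
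$\dim W_{n,m}\leqslant\sum_{j=0}^m\ell^jc_{n+j}^H(L)$.
\end{proof}

In each $M_i$ choose a basis $(b_\alpha)$ adapted to a composition series of
$L$-submodules. Let $e_{\alpha\gamma}\in A_i$ be the corresponding matrix units,
and put $e_i:=e_{11}\in A_i$. The point of the following lemma is that the number
of constants does not depend on $n$.

\begin{lemma}\label{LemmaAbsorb}
For each trace monomial $g(x_1,\ldots,x_n)$ of $M_i$, $n\geqslant0$, there is a map
$\hat g\colon L^n\to A$ such that
\begin{enumerate}
\item $\hat g$ is a linear combination of products, in various orders, of
operators $\ad(h_1x_1)$, \ldots, $\ad(h_nx_n)$, $h_j\in H$, and $2\dim M_i$ matrix
units;
\item all values of $\hat g-ge_i$ lie in $e_iJe_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We compute in the algebra $e_iAe_i$ modulo its ideal $e_iJe_i$. If $u\in A$ has
the matrix $(u_{\alpha\gamma})$ on $M_i$, then
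\begin{equation}\label{EqEntry}
e_{1\alpha}\,u\,e_{\gamma1}\equiv u_{\alpha\gamma}\,e_i.
\end{equation}
Let $U$ be a factor of the chosen series, with basis given by the $b_\alpha$,
$\alpha\in\Lambda$. Let $\tr_U(u_1),\ldots,\tr_U(u_k)$ be the factors of $g$
belonging to $U$. For a map $\varphi\colon\{1,\ldots,k\}\to\Lambda$, denote by
$u^{\varphi,\alpha}$ the product of the $u_j$ with $\varphi(j)=\alpha$, taken in
increasing order of $j$.

An operator on $U$, extended to the top exterior power of $U$ by the Leibniz rule,
is multiplication by its trace. Applying $u_k,\ldots,u_1$ in turn, we get
$$\tr_U(u_1)\cdots\tr_U(u_k)\bigwedge_{\alpha\in\Lambda}b_\alpha
=\sum_\varphi\bigwedge_{\alpha\in\Lambda}u^{\varphi,\alpha}b_\alpha.$$
Expand each term on the right as a determinant and use~\eqref{EqEntry}:
$$\tr_U(u_1)\cdots\tr_U(u_k)\,e_i\equiv
\sum_\varphi\sum_{\sigma\in\Sym(\Lambda)}(\sign\sigma)
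\prod_{\alpha\in\Lambda}e_{1,\sigma(\alpha)}\,u^{\varphi,\alpha}\,e_{\alpha1}.$$
Every product on the right contains each $u_j$ once, together with $2\dim U$
matrix units. Let $\hat g$ be the product of these right hand sides over all
factors $U$ of the series.
\end{proof}

Let $\Phi\colon A^r\to L$ be a multilinear map of one of the forms
\begin{equation}\label{EqPhi}
\Phi(u_1,\ldots,u_r)=u_1\cdots u_rv\qquad\text{or}\qquad
\Phi(u_1,\ldots,u_r)=[u_1v_1,\ldots,u_rv_r],
\end{equation}
where $v,v_k\in L$ are fixed. The second form is needed only in
Section~\ref{SectionCompare}.

\begin{lemma}\label{LemmaLower}
Suppose $\Phi$ does not vanish on $AA_{i_1}A\times\ldots\times AA_{i_r}A$. Put
$M:=M_{i_1}\oplus\ldots\oplus M_{i_r}$ and $\delta:=\dim(L/\Ann M)$. Then there
are $C_1>0$ and $r_1\in\mathbb R$ with $c_n^H(L)\geqslant C_1n^{r_1}\delta^n$ for
all $n\in\mathbb N$.
\end{lemma}
\begin{proof}
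Since $AA_iA=Ae_iA$, there are integers $s_k\geqslant0$ and elements $a_k\in A$,
$a'_k\in J^{s_k}$ (where $J^0=A$) such that
$$w:=\Phi(a_1e_{i_1}a'_1,\ldots,a_re_{i_r}a'_r)\ne0.$$
Necessarily $s_k<p$, so we can make this choice with $s_1+\ldots+s_r$ maximal.
Then the expression for $w$ becomes zero as soon as one or more of the $e_{i_k}$
are replaced by elements of $e_{i_k}J$.

A trace monomial $g(x_1,\ldots,x_n)$ of $M$ is a product $g_1\cdots g_r$ of trace
monomials of $M_{i_1},\ldots,M_{i_r}$ in disjoint sets of variables. By
Lemma~\ref{LemmaAbsorb}(2) and the preceding observation,
\begin{equation}\label{EqKey}
\Phi(a_1\hat g_1a'_1,\ldots,a_r\hat g_ra'_r)=g(x_1,\ldots,x_n)\,w.
\end{equation}
Each term on the left contains every variable once, $2r+2\dim M$ fixed elements
of $A$, and at most $r$ fixed elements of $L$. As $A$ is finite dimensional, there
is $t$ such that $A$ is spanned by products of operators from $H$ and at most $t$
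operators from $\ad L$. Hence the left hand side of~\eqref{EqKey} belongs to
$W_{n,m}$, where $m:=2t(r+\dim M)+r$ depends on neither $g$ nor $n$.

Thus $g\mapsto gw$ embeds $\mathcal T_n$ in $W_{n,m}$. For even $n$,
Lemmas~\ref{LemmaCount} and~\ref{LemmaConstants} give
$$n^{-\delta^2}\delta^n\leqslant\dim\mathcal T_n\leqslant Cn^mc_n^H(L).$$
For odd $n$, apply this to $n+1$ and use the first claim of
Lemma~\ref{LemmaConstants}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremMain}]
The upper bound follows from Lemma~\ref{LemmaUpper}. For the lower bound, take an
admissible sequence attaining the maximum in~\eqref{EqFormula} and a vector
$v\in L$ with $A_{i_1}A\cdots AA_{i_r}v\ne0$. Lemma~\ref{LemmaLower} applies to the
first map in~\eqref{EqPhi}, with $\delta=d$.
\end{proof}

\section{On the original formula for the exponent}\label{SectionCompare}

Let $L$ be $H$-nice, with an $H$-invariant Levi subalgebra $B$. In this section
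\textit{ideal} means $H$-invariant ideal, or equivalently $A$-submodule of $L$.
Generalizing~\cite{Zaicev}, Gordienko~\cite[Subsection~1.8]{GorMain} describes the
exponent as the maximum $d(L)$ of $\dim\bigl(L/\bigcap_k\Ann(I_k/I'_k)\bigr)$ over
all families of ideals $I'_k\subset I_k$, $1\leqslant k\leqslant r$, such that
\begin{enumerate}
\item[(a)] each $I_k/I'_k$ is an irreducible $A$-module;
\item[(b)] $[AT_1,\ldots,AT_r]\ne0$ for all $H$-invariant $B$-submodules $T_k$ with
$I_k=T_k\oplus I'_k$.
\end{enumerate}
Here $AT_k=T_k+[T_k,L]+[T_k,L,L]+\ldots$\,. For completeness we recover this
description too, without using the results of~\cite{GorMain}.

\begin{theorem}\label{TheoremFormula}
If $L$ is $H$-nice and not nilpotent, then $d=d(L)$.
\end{theorem}

Call an ideal $I$ \textit{local} if it has exactly one maximal proper
$A$-submodule $I'$. By induction on the dimension, every ideal is a sum of local
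ones. For a tuple $Q=(I_1,\ldots,I_s)$ of local ideals put
$$[Q]:=[I_1,\ldots,I_s],\qquad K(Q):=\bigcap_k\Ann(I_k/I'_k).$$
For an ideal $K$, let $L_K$ be the sum of all $[Q]$ with $K(Q)\subseteq K$. We
write $K^nX$ for the result of applying $K$ to a module $X$ repeatedly, $n$ times.

\begin{lemma}\label{LemmaLocal}
Let $I$ be a local ideal, let $K\subseteq\Ann(I/I')$ be an ideal, and let $D=K^nL$
for large $n$. Then $K$ acts nilpotently on $X:=I/[D,I]$.
\end{lemma}
\begin{proof}
As $D\subseteq K$, the $A$-module $X$ has a unique maximal submodule, and
$KX\ne X$. Decompose $X$ into generalized weight spaces of the nilpotent Lie
algebra $K/D$. This gives $X=X_0\oplus X_1$, where $K$ is nilpotent on $X_0$ and
some $x\in K$ is invertible on $X_1$. Then $X_1=K^nX$ for large $n$, so $X_1$ is a
proper $A$-submodule. It remains to show that $X_0$ is an $A$-submodule, for then
$X_0=X$.

Since $K$ is nilpotent on $L/D$, the weight spaces are $L$-invariant. The
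projection $f$ onto $X_0$ along $X_1$ is a polynomial in the operator $x$.
By~\eqref{EqMove}, each $h_{(1)}f(Sh_{(2)})$ is a polynomial in operators from $K$,
so it preserves $X_0$. It also kills $X_1$, so its image lies in $X_0$. The
identity $hf=\bigl(h_{(1)}f(Sh_{(2)})\bigr)h_{(3)}$ now gives $hX_0\subseteq X_0$.
\end{proof}

\begin{lemma}\label{LemmaStep}
$A_iL_K\subseteq L_{K\cap\Ann M_i}$ for every ideal $K$ and every $i$.
\end{lemma}
\begin{proof}
Let $1_i$ be the unit of $A_i$. It suffices to prove that
$1_i[Q]\subseteq L_{K\cap\Ann M_i}$ for $Q=(I_1,\ldots,I_s)$ and $K=K(Q)$. We use
induction on $\dim K$. The claim is trivial if $KM_i=0$, so let $KM_i=M_i$.

Put $D=K^nL$ for large $n$, and
$$Y:=\sum_k[I_1,\ldots,[D,I_k],\ldots,I_s].$$
As an $L$-module, $[Q]/Y$ is a quotient of $\bigotimes_kI_k/[D,I_k]$. By
Lemma~\ref{LemmaLocal}, $K$ is nilpotent on it. So $M_i$ is not a composition
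factor of the $A$-module $[Q]/Y$, and $1_i[Q]=1_iY$.

Write $D$ as an irredundant sum of local ideals $I$. Each $I/I'$ is then a quotient
of $D=[K,D]$, and so is not killed by $K$. By the Jacobi identity, $Y$ lies in a
sum of ideals $[\tilde Q]$, where $\tilde Q$ arises from $Q$ by inserting one such
$I$. Since $K(\tilde Q)\subsetneq K$, the induction hypothesis applies to each
$\tilde Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremFormula}]
Let $(i_1,\ldots,i_r)$ be admissible and $K=\bigcap_k\Ann M_{i_k}$. Starting from
$L_L=L$ and applying Lemma~\ref{LemmaStep} repeatedly, we get
$0\ne A_{i_1}A\cdots AA_{i_r}L\subseteq L_K$. Hence $[Q]\ne0$ for some tuple
$Q=(I_1,\ldots,I_s)$ with $K(Q)\subseteq K$. Because $I_k$ is local, any complement
$T_k$ of $I'_k$ in $I_k$ has $AT_k=I_k$. So (a) and (b) hold, and
$d\leqslant d(L)$.

Conversely, the joint action of $H$ and $\ad B$ on $L$ is completely reducible. If
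$L$ is semisimple, this is because an ideal $I$ has the complement $\Ann I$.
Otherwise it follows from Weyl's theorem and property~(4) of
Subsection~\ref{SubsectionNice}. Thus $H$ and $\ad B$ generate a semisimple
subalgebra of $A$, and by Mal'cev's theorem we can choose~\eqref{EqWedderburn} so
that it lies in $\tilde A:=A_1\oplus\ldots\oplus A_q$. This choice does not affect
$d=\PIexp^H(L)$.

Given a family satisfying (a) and (b), with $I_k/I'_k\cong M_{i_k}$, take the
complements $T_k$ to be $\tilde A$-submodules. Then $T_k=A_{i_k}T_k$. By~(b),
Lemma~\ref{LemmaLower} applies to the second map in~\eqref{EqPhi} for suitable
$v_k\in T_k$. Hence $d(L)\leqslant\PIexp^H(L)=d$.
\end{proof}

\section{Applications}\label{SectionAppl}

Now $F$ is again any field of characteristic $0$. The codimensions attached to a
group action, an action by derivations, or a grading are the dimensions of the
spaces $W_n$ in which the $h_j$ range over, respectively, the group elements, the
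products of the derivations (including the empty product), or the projections onto
the homogeneous components.

\begin{theorem}\label{TheoremAppl}
Let $L$ be a finite dimensional non-nilpotent Lie algebra over $F$. The bounds of
Theorem~\ref{TheoremMain} hold for the codimensions attached to
\begin{enumerate}
\item an action of a finite dimensional semisimple Hopf algebra;
\item an action of any group by automorphisms and anti-automorphisms;
\item an action of any Lie algebra by derivations;
\item a grading by any group.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (1), $R$ is invariant by~\cite[Theorem~1]{GorStructure}.

In case (2), changing the sign of each anti-automorphism gives an action by
automorphisms with the same spaces $W_n$. Automorphisms preserve $R$, and we take
$H$ to be the group algebra.

In case (3) we take the universal enveloping algebra. Derivations preserve $R$
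by~\cite[Chapter~III, Section~6, Theorem~7]{Jacobson}.

In case (4), $R$ is a graded ideal (see~\cite[Proposition~3.3]{PRZ}
and~\cite[Theorem~2]{GorCostability}). Let $H$ be the algebra spanned by the
projections $p_g$, of which finitely many are nonzero.
Sections~\ref{SectionTraces}--\ref{SectionLower} use the Hopf structure only
through the existence of finite sums of the shapes~\eqref{EqModule}
and~\eqref{EqMove}. Here these are supplied by
\[
p_g[x,y]=\sum_{ab=g}[p_ax,p_by],\qquad
\ad(p_gx)=\sum_bp_{gb}(\ad x)p_b.\qedhere
\]
\end{proof}

Cases (1) and (4) were proved in~\cite{GorMain}, as was case (2) for finite groups
and for rational actions of reductive groups. Case (3) for finite dimensional
semisimple Lie algebras of derivations is in~\cite{GorKochetov}. Cases (2) and (3)
with $R$ nilpotent are in~\cite{GorFormula}.

\begin{remark}
If $L=L_1\oplus\ldots\oplus L_s$ is a direct sum of $H$-invariant ideals, then an
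element of $W_n$ is determined by its restrictions to the $L_i$. So
$\max_ic_n^H(L_i)\leqslant c_n^H(L)\leqslant\sum_ic_n^H(L_i)$. When the radicals
of the $L_i$ are invariant, this gives $\PIexp^H(L)=\max_i\PIexp^H(L_i)$, which
contains~\cite[Theorem~10]{GorMain}.
\end{remark}

\end{document}
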